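\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ice rule for pattern selection in fractal growth networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability boundary of the synchronized period-two state of logistic
maps coupled on a Vicsek fractal has gaps, many of them associated to
eigenvalues whose degeneracy is proportional to the size of the network.
Linear theory does not determine which combination of the degenerate modes
appears when such a gap is crossed. We prove that, in every dimension
$d\ge2$, each combination obeying an ice rule gives a stable period-four
orbit, in a parameter interval that does not depend on the size of the
network. For a planar network at level of construction $L$ and an eigenvalue
that first appears at level $m$, there are $3^{5^{L-m}}$ such orbits. In the
plane we also prove the converse when $m=L$, and when $m$ exceeds a constant
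independent of $L$: close to threshold, no other small period-four pattern
is stable, and almost every small perturbation evolves to an ice pattern.
The converse fails for $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

When a uniform medium loses its stability, the linearized equations identify
the modes that grow, and the nonlinear terms decide which superposition of
them survives. On a regular lattice this competition usually involves a few
plane waves. On a self-similar support, a single eigenvalue of the diffusion
operator may carry a finite fraction of all the modes, which then become
unstable together. Coupled map lattices offer a simple setting for this
problem. The linear stability of their synchronized states has been worked
out on regular lattices \cite{WK}, on the Sierpinski gasket \cite{CK} and on
trees \cite{CT}.

Tucci and Cosenza \cite{TC} treated fractal growth networks of Vicsek type
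\cite{Vicsek}. They described the spectrum of the coupling matrix and showed
that it produces gaps in the stability boundary of the synchronized
period-two state, through which a chosen eigenspace can be excited. They also
displayed one period-four pattern, associated to a threefold eigenvalue. The
spectrum itself is known exactly by decimation \cite{JWC,Blumen,Zhang}, as
are the spectra of related Vicsek graphs \cite{CSW,Cao}. These results
determine the unstable eigenspace, but they do not say which of its vectors
become stable patterns, or how many.

Nonlinear theories are available for other networks. Turing patterns have
been studied on random and dense graphs \cite{NM,Wolfrum,MP}. The work
closest to ours is that of Aronson, Golubitsky and Krupa \cite{AGK}, who
classified period doubling in the presence of full permutation symmetry.
Their setting corresponds to the case $m=L$ below; when $m<L$, the degeneracy
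is much larger than symmetry requires. Golubitsky, Nicol and Stewart
\cite{GNS} showed how one solution of a network can generate exponentially
many patterns of synchrony, a construction that does not by itself give
their stability. Exponentially many stable states are known for weakly
coupled bistable units \cite{MS}; here the coupling is strong and the
isolated map has a single attracting cycle. Finally, in the theory of Bose
condensation in flat bands, minimizing a quartic energy leads to states of
uniform density and to coloring problems \cite{HA,You,Huhtinen}. The same
idea is used below, although the coupled maps come with no energy function.

In this article we show that the selection among degenerate modes on fractal
growth networks follows the ice rule of Pauling \cite{Pauling}. To our
knowledge, no nonlinear selection rule had been established for these
networks. Section~II describes the networks and their ice configurations,
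and Sec.~III introduces the dynamics. The required properties of the spectrum
are collected in Sec.~IV. Section~V states the two results, (A) and (B), and
proves the first one, which gives existence and stability of the ice patterns
uniformly in the size of the network. Section~VI proves the second one, which
excludes other stable patterns in the plane. Conclusions are given in
Sec.~VII.

\section{Blocks and arms of fractal growth networks}

Fix $d\ge2$ and let $q=2^d$. The network $\Gamma_0$ is a single cell. To
obtain $\Gamma_{L+1}$, each cell of $\Gamma_L$ is replaced by a star with one
center and $q$ peripheral cells, one for each vertex of a hypercube. Each bond
of $\Gamma_L$ becomes a bond between the two peripheral cells that face each
other. Thus $\Gamma_L$ is a tree with $N=(q+1)^L$ cells. Its cells can be
placed on $\mathbb Z^d$ with neighbors differing by $(\pm1,\dots,\pm1)$, so a
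ball of radius $\ell$ contains at most $(2\ell+1)^d$ cells.

For $1\le m\le L$, the network consists of
\begin{equation}
n=(q+1)^{L-m}
\end{equation}
copies of $\Gamma_m$, called \emph{blocks}, which are connected like the cells
of $\Gamma_{L-m}$. Removing the center of a block leaves $q$ \emph{arms}, each
identified with a fixed tree $\mathcal A_m$. The cell of an arm at the corner
of the block is its \emph{tip}. Adjacent blocks are joined by one bond between
two tips, and the two arms involved form a \emph{link}. All other arms are
\emph{free}.

When $L>m$ there are two kinds of blocks. An \emph{inner} block corresponds to
the center of a star of $\Gamma_{L-m}$ and has no free arms. The remaining
blocks are \emph{outer}. All neighbors of an inner block are outer. An outer
block is linked to one inner block and to at most one outer block.

An \emph{ice configuration} assigns a sign $\sigma_a=\pm1$ to each arm $a$, so
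that linked arms have the same sign and each block has $q/2$ arms of either
sign. To see the usual form of the rule, color the blocks alternately black
and white, and let the sign $+1$ mean an outgoing arrow on a black block and an
incoming arrow on a white one. Each link then carries one arrow, and each block
has as many arrows in as out.

The configurations can be counted by visiting the tree of blocks from a root.
There are $\binom{q}{q/2}$ choices for the first block, and half as many for
each later block, where one sign is already fixed. The number of pairs
$\{\sigma,-\sigma\}$ is therefore
\begin{equation}\label{count}
W=\binom{q-1}{q/2}^{n}.
\end{equation}
For example, $W=3^{5^{L-m}}$ for $d=2$ and $W=35^{9^{L-m}}$ for $d=3$.

\section{Coupled map lattice model}

We consider the system of Ref.~\cite{TC},
\begin{equation}\label{cml}
x_{t+1}=\lambda x_t(1-x_t)+\gamma Mx_t,\qquad
(Mx)(i)=\sum_{i'\sim i}\,[x(i')-x(i)].
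\end{equation}
Products and powers of vectors are taken cell by cell, and a scalar added to a
vector is added to every component. We write $\|\cdot\|$ for the maximum norm
and $|\cdot|$ for the Euclidean norm, and use the same symbols for the induced
matrix norms.

For $\lambda>3$, the variable $z=1+\lambda(1-2x)$ obeys
\begin{equation}\label{z}
z_{t+1}=\tfrac12(z_t^2-r^2)-Bz_t,\qquad
B=I-\gamma M,\qquad r=\sqrt{(\lambda-1)^2-4}.
\end{equation}
The synchronized period-two state is $z_t=(-1)^tr$. If $z_0=r+v$, then
$z_1=-r+(r-B)v+v^2/2$ and $z_2=r+T(v)$, where
\begin{align}
T(v)&=(B^2-r^2)v+Q(v,v)+\tfrac12v^2\,[(r-B)v]+\tfrac18v^4,\label{T}\\
Q(v,v')&=\tfrac12[(r-B)v]\,[(r-B)v']-\tfrac12(r+B)(vv').
\end{align}
Period-four patterns near the synchronized state are small two-cycles of $T$.

\section{Degenerate spectrum of the coupling matrix}

We use the following known description of the spectrum
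\cite{JWC,Blumen,Zhang}. Let
\begin{equation}
P(\nu)=\nu(\nu-3)(\nu-q-1),
\end{equation}
and let $P^k$ be its $k$th iterate. The eigenvalues of $-M$ on $\Gamma_L$ are
$0$ and the roots of $P^{m-1}(\nu)=q+1$, which are simple, together with the
roots of $P^{m-1}(\nu)=1$, which have multiplicity $(q-2)(q+1)^{L-m}+1$. Here
$m=1,\dots,L$. We call the latter roots the degenerate eigenvalues of
\emph{generation} $m$. They are the numbers $-a_{mn}$ of Ref.~\cite{TC}.

Let $\Sigma$ be the union of these spectra over all $L$. It lies in
$[0,\mu_*]$, where
\begin{equation}
\mu_*=\tfrac12\Big[q+4+\sqrt{(q-2)^2+4}\Big]<q+2
\end{equation}
is the largest fixed point of $P$. Since $P$ maps $\Sigma\setminus\{1\}$ into
$\Sigma$ and $P(1)=2q>\mu_*$, the point $1$ is isolated in $\Sigma$. Taking
preimages shows that every degenerate eigenvalue is isolated in $\Sigma$.

\subsection*{Degenerate eigenvectors}

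Let $\nu\ne1,3$. An eigenvector $U$ of $-M$ with eigenvalue $P(\nu)$ extends
to an eigenvector at the next level with eigenvalue $\nu$, as substitution
confirms. On the star that replaces the cell $i$, its values are
\begin{equation}\label{ext}
U(i),\qquad \frac{U(i)}{1-\nu},\qquad
\frac{(2-\nu)U(i)+U(i')}{(1-\nu)(3-\nu)}
\end{equation}
at the center, at a cell with only one neighbor, and at the cell facing the
star of $i'$, respectively.

Let $\mu$ be degenerate of generation $m$. Start from the vector on $\Gamma_1$
with values $1$ and $-1$ on two arms and zero elsewhere, and extend it $m-1$
times. Its restriction to the first arm is a profile $\phi$ on $\mathcal A_m$
that solves the eigenvalue equation for $\mu$ with the center held at zero. We
normalize it by $|\phi|=1$. It is unique up to sign, because each independent
profile gives $q-1$ eigenvectors of $\Gamma_m$, and the multiplicity there is
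$q-1$.

Let $\phi_a$ be the copy of $\phi$ on the arm $a$ of $\Gamma_L$, extended by
zero. The vector $\sum_ac_a\phi_a$ solves the eigenvalue equation whenever
\begin{equation}\label{E}
\sum_{a\in X}c_a=0\quad\text{for each block }X,\qquad
c_a=c_{a'}\quad\text{for each link }\{a,a'\}.
\end{equation}
The first condition is the equation at the centers, and the second makes the
bonds between blocks inactive. These conditions leave at least
$qn-n-(n-1)=(q-2)n+1$ free parameters. Hence they describe the whole
eigenspace, which we denote by $E$.

\subsection*{Weight of the profile near the ends of an arm}

Put $\|\phi\|_4^4=\sum_i\phi(i)^4$. In Sec.~VI we shall need the following
property of the planar network. For each fixed $\ell$,
\begin{equation}\label{ends}
\max\big\{|\phi(i)|:\ i\text{ within distance }\ell
\text{ of the center or of the tip}\big\}=o(\|\phi\|_4)
\end{equation}
as $m\to\infty$, uniformly over the degenerate eigenvalues of generation $m$.

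The arm $\mathcal A_m$ consists of $\mathcal A_{m-1}$ and a copy of
$\Gamma_{m-1}$ attached by one tip. The other three arms of that copy can be
permuted, and one of them contains the tip of $\mathcal A_m$. By iteration, the
tip lies in a copy of $\mathcal A_k$ that has $3^{m-k}$ disjoint images under
symmetries of the arm. These symmetries preserve $\phi^2$, by uniqueness.
Therefore $\phi(i)^4\le3^{k-m}\|\phi\|_4^4$ on that copy, which proves
Eq.~(\ref{ends}) near the tip.

At the other end, consider the nested arms
$\mathcal A_1\subset\dots\subset\mathcal A_m$ adjacent to the center. For
$1\le k<m$, let $D_k$ be the increment of $\phi$ across the bond that joins
$\mathcal A_k$ to the rest of $\mathcal A_m$. Let $D_0$ be the increment across
the bond leaving the center. One extension by Eq.~(\ref{ext}) turns $D_0$ into
$D_0/[(1-\nu)(3-\nu)]$, and the new $D_k$ is the old $D_{k-1}$ divided by
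$3-\nu$. Thus
\begin{equation}\label{D}
D_k=D_0\prod_{l=0}^{k-1}(1-\mu_l),\qquad \mu_l=P^l(\mu).
\end{equation}

For $q=4$ we have $\mu_*=4+\sqrt2$, and $P>\mu_*$ on $[\frac12,2]$. So
$\Sigma\setminus\{1\}$ avoids this interval, and all its points satisfy
\begin{equation}
|1-\nu|\,(8-\nu)\ge8-P(\nu).
\end{equation}
Indeed, for $\nu<\frac12$ the left side is at least $8-9\nu$ and $P\ge9\nu$.
For $2<\nu\le\frac52$ it is at least $6$ and $P\ge2$. For
$\frac52\le\nu\le\mu_*$ it exceeds $8$, and $P\ge0$ on $\Sigma$. Multiplying
these inequalities along the orbit $\mu_l$ gives
\begin{equation}
|D_l|\ge\frac{8-\mu_l}{8-\mu_k}\,|D_k|\ge\tfrac14|D_k|,\qquad 1\le k\le l<m.
\end{equation}
The corresponding bonds have no cell in common, so
$\|\phi\|_4^4\ge(m-k)(|D_k|/8)^4$.

Let $\Lambda_k$ be the matrix $-M$ of $\Gamma_k$ restricted to one arm. On
$\mathcal A_k$, the vector $(\Lambda_k-\mu)\phi$ equals $D_k$ at the tip and
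vanishes elsewhere. The eigenvalues of $\Lambda_k$ are degenerate eigenvalues
of generation at most $k$, and they are isolated in $\Sigma$. Hence
$|\phi(i)|\le C_k|D_k|$ on $\mathcal A_k$, with $C_k$ independent of $\mu$ and
of $m>k$. This completes the proof of Eq.~(\ref{ends}).

\section{Synchronized states and ice patterns}

By Eq.~(\ref{T}), the synchronized period-two state is linearly stable when
$r^2-1<b^2<r^2+1$ for all eigenvalues $b$ of $B$ \cite{WK,TC}. As $\lambda$
increases, the eigenvalue of $B$ closest to zero causes a period doubling.

Let $\gamma<0$, let $\mu$ be degenerate of generation $m\le L$, and put
$\beta=1+\gamma\mu$. We assume that, for some $0<\Delta\le\Delta'<1$,
\begin{equation}\label{H}
\beta\le\tfrac12,\qquad
\beta^2+\Delta\le b^2\le\beta^2+2-\Delta'
\quad\text{for all eigenvalues }b\ne\beta\text{ of }B.
\end{equation}
The lower bound says that the stability region is left through the gap that
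belongs to $\mu$. The upper bound keeps the multipliers at a distance
$\Delta'$ from $+1$. Since $b=1$ is an eigenvalue, $|\beta|<1$. We measure the
distance $\varepsilon$ from threshold by
\begin{equation}
r^2=r_0^2+\varepsilon,\qquad r_0=\sqrt{1+\beta^2},\qquad
\lambda=1+\sqrt{5+\beta^2+\varepsilon}.
\end{equation}

Because $\mu$ is isolated in $\Sigma$, condition (\ref{H}) holds with the same
constants for \emph{all} $L\ge m$ if $\mu>(\sqrt2-1)\mu_*$ and $\gamma$ lies
in a suitable interval around $-1/\mu$. This includes the $3^{m-2}$ degenerate
eigenvalues above $q+1$ in each generation $m\ge2$. For $d=2$ and
$-0.44\le\gamma<0$ we have $b^2<1.92$, so the upper bound always holds with
$\Delta'=0.08$.

Under condition (\ref{H}) we shall prove the following two results.

\medskip
\noindent\textbf{(A)} \emph{Let $d\ge2$. There are $g>0$ and
$\varepsilon_0>0$, depending only on $d$, $\mu$, $\gamma$ and $\Delta$, such
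that for $0<\varepsilon<\varepsilon_0$ every ice configuration $\sigma$ gives
an asymptotically stable orbit of least period four, with}
\begin{equation}\label{ice}
z_{2k}=r+(-1)^k\sqrt{\varepsilon/g}\,\sum_a\sigma_a\phi_a+O(\varepsilon)
\end{equation}
\emph{uniformly in $L$ and in the cell. The configurations $\pm\sigma$ give the
same orbit, and there are $W$ distinct ice orbits, Eq.~(\ref{count}). Each
attracts a ball in the maximum norm whose radius does not depend on $L$ or
$\sigma$.}

\medskip
\noindent\textbf{(B)} \emph{Let $d=2$. There is an integer $m_0$, depending
only on $\Delta'$, such that the following holds for each $L$ if $m=L$ or
$m_0\le m\le L$. There are $\eta_1,\varepsilon_1>0$ such that, for
$0<\varepsilon<\varepsilon_1$, every orbit with $z_4=z_0$ and
$|z_0-r|<\eta_1$ is either an ice orbit or has a multiplier of modulus greater
than one. Exactly $3^{5^{L-m}}$ of these orbits are therefore stable. Moreover,
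for Lebesgue almost every $\zeta\in\mathbb R^N$, the trajectory starting at
$z_0=r+\sqrt\varepsilon\,\zeta$ converges to an ice orbit for all sufficiently
small $\varepsilon>0$.}

\medskip
In particular, over the range $-0.44\le\gamma<0$ the restriction on $m$ in (B)
leaves out only finitely many degenerate eigenvalues.

\subsection*{Amplitude equation}

Let $\Pi$ be the orthogonal projection on $E$, and put
\begin{equation}
A=B^2-r_0^2,\qquad R=(I-A)^{-1}=(2+\beta^2-B^2)^{-1}.
\end{equation}
Then $A=-I$ on $E$ and $|A|\le1-\Delta$ on $E^\perp$. Consequently
$|\Pi-(-A)^k|\le(1-\Delta)^k$, and $R$ is a geometric series in $B^2$ with
ratio at most $1-\Delta'/3$. A polynomial of degree $2k$ in $B$ connects only
cells within distance $2k$. By the standard argument for banded matrices
\cite{DMS}, the entries of $\Pi$ and $R$ therefore decay exponentially with
distance. Balls grow polynomially, so $\|\Pi\|$ and $\|R\|$ are bounded
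independently of $L$. The bounds for $R$ depend only on $d$ and $\Delta'$.

We remove the quadratic term of $T$ on $E$ by the usual normal form change
\cite{Kuz},
\begin{equation}\label{coord}
v=y+\Psi(y)+w,\qquad y\in E,\quad w\in E^\perp,\qquad \Psi(y)=R\,Q_0(y,y),
\end{equation}
where $Q_0$ is $Q$ at $r=r_0$. With $\rho=r_0-\beta=(r_0+\beta)^{-1}$, we have
$\Psi(y)=\frac12R(\rho^2-r_0-B)y^2$. The cubic term on $E$ is
\begin{equation}
\Pi\big[2Q_0(y,\Psi(y))+\tfrac12\rho y^3\big]
=\Pi\Big[y\,\big\{(\rho(r_0-B)-\rho^{-1})\Psi(y)+\tfrac12\rho y^2\big\}\Big]
=\Pi[y\,Ky^2],
\end{equation}
where $K=\chi(B)$ and
\begin{equation}\label{chi}
\chi(b)=\frac{\rho^3(r_0-b)+\rho^{-1}(r_0+b)}{2(2+\beta^2-b^2)}
=\rho r_0\,\frac{1+2\beta^2+2\beta b}{2+\beta^2-b^2}.
\end{equation}

The matrix $K$ is positive definite. If $\beta\le0$, then $b\le1$ gives
$1+2\beta^2+2\beta b\ge\frac12$. If $0<\beta\le\frac12$, condition (\ref{H})
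gives
\begin{equation}
(1+2\beta^2)^2-4\beta^2b^2\ge1-4\beta^2+4\beta^2\Delta'\ge\Delta',
\end{equation}
so that $1+2\beta^2+2\beta b\ge\Delta'/3$. Thus
$0<\chi_-\le K\le\chi_+$, with constants that depend only on $\Delta'$.

Since $A\Psi(y)+Q_0(y,y)=\Psi(y)=\Psi(-y)$, the map $T$ in the coordinates
(\ref{coord}) reads
\begin{align}
y'&=-(1+\varepsilon)y+\Pi[y\,Ky^2]
+O\big(\|y\|\|w\|+\|w\|^2+\|y\|^4+\varepsilon\|y\|^2\big),\label{ny}\\
w'&=(A-\varepsilon)w
+O\big(\|y\|\|w\|+\|w\|^2+\|y\|^3+\varepsilon\|y\|^2\big).\label{nw}
\end{align}
These estimates are uniform in $L$, for the following reason. We have
$\|vv'\|\le\|v\|\|v'\|$, and $B$, $\Pi$, $R$ are uniformly bounded. Hence the
change of coordinates, its inverse and the transformed map are analytic and
bounded on a complex ball $\|y\|+\|w\|+|\varepsilon|<\eta_0$, with radius and
bounds independent of $L$. Their Jacobians are built from $B$, $\Pi$, $R$ and
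bounded diagonal matrices by sums, products and a geometric series. They are
therefore uniformly bounded on that ball in the Euclidean matrix norm as well.
Cauchy's estimates give uniform Taylor remainders for the map in the maximum
norm, and for its Jacobian in the Euclidean norm.

Now let $y=\sqrt\varepsilon\,u$, with $\|u\|=O(1)$ and
$\|w\|=O(\varepsilon^{3/2})$. Equation~(\ref{ny}) becomes
\begin{equation}\label{V}
u'=-[u-\varepsilon\nabla V(u)]+O(\varepsilon^{3/2}),\qquad
V(u)=-\tfrac12|u|^2+\tfrac14\langle u^2,Ku^2\rangle,\quad u\in E.
\end{equation}
Let $H(u)$ be the Hessian of $V$ on $E$. In the variables
$(\delta y,\varepsilon^{-3/4}\delta w)$, the Jacobian of
Eqs.~(\ref{ny})--(\ref{nw}) is
\begin{equation}\label{J}
J=\begin{pmatrix}
-I+\varepsilon H(u)+O(\varepsilon^{3/2})&O(\varepsilon^{5/4})\\
O(\varepsilon^{1/4})&A+O(\varepsilon^{1/2})
\end{pmatrix},
\end{equation}
with errors in the Euclidean norm, uniformly in $L$. If $H(u)\ge\kappa>0$ and
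$\varepsilon$ is small, the Jacobian therefore contracts the norm
\begin{equation}\label{norm}
\max\big(|\delta y|,\ \varepsilon^{-3/4}|\delta w|\big)
\end{equation}
by a factor $1-\kappa\varepsilon/2$.

\subsection*{Minima of the potential}

Consider the vectors that have a common profile on all arms and a common value
at all centers of blocks. The matrix $M$ preserves this class and acts on it as
it does on a single block, because linked tips have equal values. The same is
true of $K$. Since $\sum_a\phi_a^2$ belongs to the class, the number
\begin{equation}
g=\sum_{a'}\langle\phi_a^2,K\phi_{a'}^2\rangle
\end{equation}
depends neither on $a$ nor on $L$. Define
$G_{aa'}=g^{-1}\langle\phi_a^2,K\phi_{a'}^2\rangle$. The vectors $\phi_a^2$ are
orthogonal, with squared norm $\|\phi\|_4^4$. Therefore
\begin{equation}\label{Gb}
\chi_-\|\phi\|_4^4\le g\le\chi_+\|\phi\|_4^4,\qquad
G\ge\kappa\equiv\chi_-/\chi_+,\qquad \sum_{a'}G_{aa'}=1.
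\end{equation}

For $u=g^{-1/2}\sum_ac_a\phi_a$, with $c$ subject to Eq.~(\ref{E}), the last
identity lets us complete the square:
\begin{equation}\label{square}
gV=\tfrac14\langle c^2-1,G(c^2-1)\rangle-\tfrac14qn.
\end{equation}
The absolute minima of $V$ are thus the solutions of Eq.~(\ref{E}) with all
$c_a=\pm1$, which are exactly the ice configurations. We denote them by
$u_\sigma$.

Put $h=G(c^2-1)$. The condition for a critical point, and the Hessian in the
direction $\sum_a\delta_a\phi_a$, are
\begin{equation}\label{crit}
\sum_ac_ah_a\delta_a=0,\qquad
H[\delta]=\sum_ah_a\delta_a^2+2\langle c\delta,G(c\delta)\rangle,
\end{equation}
for all $\delta$ obeying Eq.~(\ref{E}). At an ice configuration $h=0$, and so
$H(u_\sigma)\ge2\kappa$ for all $L$ and $\sigma$.

\subsection*{Ice orbits in networks of any size}

First fix $L$, and let $u_*$ be a critical point of $V$ with $H(u_*)>0$.
Consider the convex sets
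\begin{equation}\label{Dpm}
\mathcal D_\pm=\{|u\mp u_*|\le\eta,\ |w|\le C_1\varepsilon^{3/2}\}.
\end{equation}
Choose $\eta$ small, $C_1$ any sufficiently large constant, and then
$\varepsilon$ small. By Eqs.~(\ref{nw}) and (\ref{V}), the map sends
$\mathcal D_\pm$ into $\mathcal D_\mp$. By Eq.~(\ref{J}) it contracts the norm
(\ref{norm}). So these sets contain a unique two-cycle, which attracts them.
Equation~(\ref{V}) shows that $u=\pm u_*+O(\sqrt\varepsilon)$ on the cycle.

To obtain uniformity in $L$, apply this construction only to a single block,
$L=m$, with an ice configuration $\sigma^0$. Permutations of the arms commute
with the dynamics and with the change of coordinates. By uniqueness, all arms
with $\sigma^0_a=1$ carry the same period-four sequence of profiles $Z_t$. A
permutation that sends $\sigma^0$ to $-\sigma^0$ exchanges $\mathcal D_+$ and
$\mathcal D_-$. Hence the other arms carry $Z_{t+2}$, and the value $Z^c_t$ at
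the center has period two.

For arbitrary $L$ and $\sigma$ we paste copies of this solution, in the spirit
of Ref.~\cite{GNS}:
\begin{equation}\label{paste}
z_t=\begin{cases}
Z_t&\text{on arms with }\sigma_a=1,\\
Z_{t+2}&\text{on arms with }\sigma_a=-1,\\
Z^c_t&\text{at the centers of blocks.}
\end{cases}
\end{equation}
Each block carries a permuted copy of the one-block orbit, and linked tips agree
at all times. So Eq.~(\ref{paste}) is an exact orbit of Eq.~(\ref{z}).

Pasting preserves products and the maximum norm. It commutes with $M$, and hence
with $\Pi$, $R$ and $\Psi$. The coordinates of the pasted orbit therefore satisfy
\begin{equation}
\|u\mp u_\sigma\|=O(\sqrt\varepsilon),\qquad \|w\|=O(\varepsilon^{3/2}),
\end{equation}
with the constants of a single block. This gives Eq.~(\ref{ice}), and shows that
different pairs $\pm\sigma$ give different orbits. On sets bounded in the
maximum norm, $|H(u)-H(\tilde u)|\le C\|u-\tilde u\|$ uniformly in $L$. Thus
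$H\ge\kappa$ on the orbit for small $\varepsilon$, and Eq.~(\ref{J}) proves
stability for $0<\varepsilon<\varepsilon_0$, with $\varepsilon_0$ independent
of $L$ and $\sigma$.

Finally, the Jacobian of $T^{2k}$ on the orbit has Euclidean norm at most
$C\varepsilon^{-3/4}(1-\kappa\varepsilon/2)^{2k}$. Each of its rows has at most
$(8k+1)^d$ nonzero entries, so its maximum norm is at most $(8k+1)^{d/2}$ times
this bound. For some $k$ independent of $L$ and $\sigma$, that norm is less than
$\frac14$. The second derivative of $T^{2k}$ is locally bounded in the maximum
norm, uniformly in $L$. Hence $T^{2k}$ contracts a ball whose radius is
independent of $L$ and $\sigma$. This proves (A).

\section{Pattern selection in the plane}

Result (B) rests on the following property of the potential.

\medskip
\noindent\textbf{(S)} \emph{At every critical point of $V$ other than the ice
configurations, the Hessian has a negative eigenvalue.}

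\medskip
We establish (S) for one block, then for many blocks, and finally transfer it
to the coupled maps.

\subsection*{A single block}

For $L=m$ we recover the calculation with permutation symmetry of
Ref.~\cite{AGK}. Here $G=g_0I+g_1\mathbf 1\mathbf 1^T$ with $g_0>0$, so that
$h_a=g_0(c_a^2-\alpha)$ for some number $\alpha$. At a critical point,
$c_a^3-\alpha c_a$ is independent of $a$, and
\begin{equation}
H[\delta]=g_0\sum_a(3c_a^2-\alpha)\delta_a^2+2g_1\langle c,\delta\rangle^2.
\end{equation}
At $c=0$ we have $H=-I$. Otherwise $\alpha=\sum c_a^4/\sum c_a^2>0$, and $c$
takes two or three distinct values.

In the first case, $l$ arms carry $(q-l)s$ and the others carry $-ls$. By
symmetry, the minimum of $V$ over $s>0$ is a critical point for each $l$, and
the radial eigenvalue of $H$ is positive there. We have
$\alpha=[(q-l)^2-l(q-l)+l^2]s^2$, so perturbations of zero sum within either
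group have the eigenvalues
\begin{equation}\label{third}
g_0qs^2(2q-3l)\qquad\text{and}\qquad g_0qs^2(3l-q).
\end{equation}
For $q=4$, the cases $l=1,3$ have a negative eigenvalue, and $l=2$ is an ice
configuration. Three distinct values are the roots of the cubic and add up to
zero, so for $q=4$ they force $c=(s,-s,0,0)$ up to order. Then
$\delta=(0,0,1,-1)$ gives $H[\delta]<0$. This proves (S) for $d=2$ and $L=m$.

For $q\ge8$, the choice $l=q/2-1$ makes both numbers in Eq.~(\ref{third})
positive. The construction (\ref{Dpm}) then gives stable orbits that violate
the ice rule. Thus (B) is false for every $d\ge3$.

\subsection*{Interaction between different arms}

From now on $d=2$. Let $\theta=\|G-I\|$. The rows of $G$ add up to one, so
$\theta\le2\max_a\sum_{a'\ne a}|G_{aa'}|$. Let $\ell(i)$ be the distance from a
cell of an arm to the center or to the tip, whichever is nearer. Any path to
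another arm passes through one of these two cells. The exponential decay of $K$,
the bound $\phi^2\le\|\phi\|_4^2$ and Eq.~(\ref{Gb}) give
\begin{equation}\label{theta}
\theta\le C\sum_{i\in\mathcal A_m}\frac{\phi(i)^2}{\|\phi\|_4^2}\,e^{-\ell(i)/C},
\end{equation}
where $C$ depends only on $\Delta'$. By Eq.~(\ref{ends}) and the polynomial
growth of balls, $\theta\to0$ as $m\to\infty$, uniformly in $L$, $\mu$ and
$\gamma$ at fixed $\Delta'$.

It remains to show that there is an absolute constant $\theta_0>0$ such that
the function (\ref{square}) has property (S) whenever $L>m$, $G$ is symmetric
and $\theta\le\theta_0$. Equation~(\ref{theta}) then provides $m_0$.

\subsection*{Absence of other minima}

Put $j_a=c_a$ on black blocks and $j_a=-c_a$ on white ones, and regard $j_a$ as
a current leaving its block through the arm $a$. Equation~(\ref{E}) says that
the current is conserved. Introducing a Lagrange multiplier $p_X$ for each block,
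the condition for a critical point becomes
\begin{equation}\label{lag}
j_ah_a=p_X\quad(a\in X\text{ free}),\qquad
j_ah_a-j_{a'}h_{a'}=p_X-p_Y\quad(a\in X\text{ linked to }a'\in Y).
\end{equation}
Let $F(s)=s^3-s$ and $p_*=2/(3\sqrt3)$. Note that $F\le p_*$ on $s\le0$, and
that $|F(s)|\le p_*$ exactly when $|s|\le2/\sqrt3$. We have
\begin{equation}
|j_ah_a-F(j_a)|\le e\equiv\theta\,\|j\|\,(1+\|j\|^2).
\end{equation}

\emph{Bounds on critical points.} Let $\bar p$ be the maximum of $|p_X|$ over
outer blocks. We claim that
\begin{equation}\label{pbar}
\bar p\le p_*+3e.
\end{equation}
Suppose not. Reversing all signs if necessary, take an outer block with
$p_X=\bar p$. Its free arms have $j_a\ge s$, where $s>0$ solves
$F(s)=\bar p-e$. There are at least two free arms and at most two links, so some
link has $j_a\le-s$. The block $Y$ across this link has
$p_Y\ge3\bar p-4e>\bar p$, and is therefore inner. All its neighbors are outer,
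so all four of its arms have $F(j_a)\ge\bar p-3e>p_*$. Its four currents are
then positive, contradicting conservation.

Every inner block has a nonnegative and a nonpositive current, which gives
$|p_X|\le\bar p+2p_*+2e$ there. Hence $|F(j_a)|\le2p_*+5e$ on all arms. For
$\theta\le\frac1{10}$ this implies $\|j\|<2$ and $e\le10\theta$.

\emph{Passage to a limit.} Suppose that no $\theta_0$ exists. Then there is a
sequence of networks and matrices with $\theta\to0$, and of critical points with
$H\ge0$ that are not ice configurations. Along a subsequence, $\max_X|p_X|$
tends to a limit $p_0$. We first show that $p_0>0$ is impossible.

Take as root a block where the maximum is attained, with positive sign. Along a
further subsequence, the blocks within five links of the root form a fixed graph
with a fixed set of free arms, and $j$ and $p$ converge on it. In the limit,
\begin{equation}\label{lim}
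F(j_a)=p_X\ \text{ on free arms},\qquad 2F(j_a)=p_X-p_Y\ \text{ on links}.
\end{equation}
Moreover $|p|\le p_0$ on all blocks, and $|p|\le p_*$ on outer blocks. Every
conserved test current $\delta$ supported in this region has a nonnegative
\emph{cost},
\begin{equation}\label{cost}
\sum_a(3j_a^2-1)\delta_a^2\ge0.
\end{equation}

We shall construct a unit test current of negative cost. Its passage through a
link with $|j|=s$ costs $6s^2-2$. The following two rules complete it at either
end.

(R1) At an outer block, the test current can be shared between two free arms,
with currents $j$ and $j'$. These satisfy $F(j)=F(j')$ and
$|j|,|j'|\le2/\sqrt3$. If $j=j'$, equal shares cost $(3j^2-1)/2$. If $j\ne j'$,
then $j^2+jj'+j'^2=1$, so $F'(j)+F'(j')=(j-j')^2>0$. Shares in the ratio
$F'(j'):F'(j)$ then cost
\begin{equation}\label{pair}
\frac{F'(j)F'(j')}{F'(j)+F'(j')}=1-3(j+j')^2.
\end{equation}
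In all cases the cost is at most $\frac32$. It is at most $1$ if $|j+j'|\le2$,
and in particular if the other two currents of the block have magnitudes at most
$0.8$ and $2/\sqrt3$.

(R2) Let the test current reach an inner block through a link with $|j|=s$, and
let all currents of that block have magnitude at most $2/\sqrt3$. Two of the
other three currents have the same sign, zero being allowed. Their magnitudes
satisfy $s'+s''\le s+2/\sqrt3$. Share the test current between these two links
in the ratio $s'':s'$, equally if both vanish, and apply (R1) beyond them. The
cost is at most
\begin{equation}
\frac{(6s'^2-\frac12)s''^2+(6s''^2-\frac12)s'^2}{(s'+s'')^2}
\le\tfrac34(s'+s'')^2-\tfrac14\le\tfrac34+\sqrt3\,s+\tfrac34s^2,
\end{equation}
where the first expression is read as $-\frac14$ if $s'=s''=0$.

At a block $X$ with $p_X=p_0$, Eq.~(\ref{lim}) gives $0\le F(j_a)\le p_0$ on all
four arms, so $j_a\in[-1,0]\cup[1,\infty)$. Unless exactly one current is at
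least $1$, conservation forces the currents to be $(0,0,0,0)$ or $(1,1,-1,-1)$.
In that event $X$ has no free arm and its neighbors also have $p=p_0$. We then
replace $X$ by a neighbor, which does have free arms. We may thus assume that
the currents at $X$ are
\begin{equation}
(j_1,-s_2,-s_3,-s_4),\qquad 0\le s_i\le1,\qquad j_1=s_2+s_3+s_4\ge1.
\end{equation}

If $X$ is outer, then $p_0\le p_*$, and all currents have magnitude at most
$2/\sqrt3$. The roots of $F=p_0$ are $-\xi_1$, $-\xi_2$ and
$\xi_0=\xi_1+\xi_2$, with $0<\xi_1\le1/\sqrt3\le\xi_2<1$. Each free arm of $X$
carries one of these roots, and $j_1\le\xi_0$. There are three cases in all.

\emph{(i) $X$ is outer and two of the arms $2,3,4$ are free,} say $2$ and $3$.
If $s_2=s_3=\xi_1<1/\sqrt3$, a test current through these two arms has negative
cost. Otherwise $s_2+s_3\ge\xi_0\ge j_1$. This forces $s_4=0$ and
$\{s_2,s_3\}=\{\xi_1,\xi_2\}$, and arm $4$ must belong to a link. Feed the test
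current through the free arm carrying $-\xi_1$, at nonpositive cost. Pass it
through link $4$ and finish by (R1) or (R2). The total cost is at most
$-2+\frac32<0$.

\emph{(ii) $X$ is outer and only one of the arms $2,3,4$ is free.} We can label
the arms so that $1$ and $2$ are free, $3$ leads to an outer block and $4$ leads
to an inner block. Then $j_1=\xi_0$, and $S=s_3+s_4=\xi_0-s_2$ lies in $(0,1)$.
Feed the test current through the arms $1$ and $2$, at the cost $1-3S^2$ given
by Eq.~(\ref{pair}). If $s_3\le0.7S$, pass it through link $3$ and apply (R1).
The total cost is at most
\begin{equation}
(1-3S^2)+(6s_3^2-2)+1\le-0.06\,S^2<0.
\end{equation}
Otherwise $s_4<0.3S$. Pass it through link $4$ and apply (R2). The total cost is
at most
\begin{equation}
(1-3S^2)+(6s_4^2-2)+\tfrac34+\sqrt3\,s_4+\tfrac34s_4^2
\le-\tfrac14+0.52\,S-2.39\,S^2<0.
\end{equation}

\emph{(iii) $X$ is inner.} Order the arms so that $s_2\le s_3\le s_4$, and let
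$Y_i$ be the outer block across arm $i$. Equation~(\ref{lim}) gives
\begin{equation}
F(j_1)=s_2-s_2^3+\tfrac12(p_{Y_2}-p_{Y_1})\le s_2-s_2^3+p_*.
\end{equation}
Since $2p_*<0.77<F(1.27)$, we have $j_1<1.27$. If $s_2\le0.1$, then
$F(j_1)<0.49<F(1.2)$ and $j_1<1.2$. Because $s_2+2s_3\le j_1$, the point
$(s_2,s_3)$ lies in one of the triangles
\begin{equation}
\{0\le s_2\le s_3,\ s_2+2s_3\le1.2\},\qquad
\{0.1\le s_2\le s_3,\ s_2+2s_3\le1.27\}.
\end{equation}
Evaluation at their vertices shows that $s_2^2+s_3^2\le0.36$.

Send the test current from $Y_2$ to $Y_3$ through $X$. Besides its link to $X$
and two free arms, each of these two blocks has a fourth arm. This arm is free
or leads to another outer block, so it has $|F(j)|\le p_*$ and $|j|\le2/\sqrt3$.
Ending a unit test current through it costs at most $6+\frac32$, while ending it
through the two free arms costs at most $1$, by (R1). Shares $0.1$ and $0.9$
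cost at most $0.075+0.81=0.885$. The total cost is at most
\begin{equation}
6\times0.36-4+2\times0.885=-0.07<0.
\end{equation}

All three cases contradict Eq.~(\ref{cost}). Therefore $p_0=0$.

\emph{The case $p_0=0$.} We return to the sequence of finite networks. By
Eq.~(\ref{lag}), $F(j_a)\to0$ uniformly, so every current is within $o(1)$ of
$0$ or $\pm1$. Rounding gives a conserved integer current, which has an even
number of zeros at each block. If it has any zero, we can follow zeros through
the finite tree in both directions until two free arms are reached. The unit
test current along this path has $H[\delta]=-(1+o(1))|\delta|^2<0$, by
Eq.~(\ref{crit}).

So there are no zeros, and $c=\sigma+\delta$ with $\sigma$ an ice configuration
and $\|\delta\|\to0$. Inserting this $\delta$ in the first of
Eqs.~(\ref{crit}) gives
\begin{equation}
0=\langle c\delta,G[(c+\sigma)\delta]\rangle=(2+o(1))\,|\delta|^2.
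\end{equation}
Thus $c=\sigma$, contrary to assumption. This proves (S) for $L>m\ge m_0$.

\subsection*{Periodic orbits and typical trajectories}

We now fix $L$ and deduce (B) from (S). Constants in this subsection may depend
on $L$.

Let the map (\ref{ny})--(\ref{nw}) exchange two small points $(y_\pm,w_\pm)$,
possibly equal, and let $\bar y=\max|y_\pm|$. Equation~(\ref{nw}) gives
$|w_\pm|=O(\bar y^3+\varepsilon\bar y^2)$. Equation~(\ref{ny}) gives
$y_-=-y_++O(\varepsilon\bar y+\bar y^3)$ and, applied twice,
\begin{equation}
\Pi[y_+Ky_+^2]=\varepsilon y_+
+O(\bar y^4+\varepsilon\bar y^2+\varepsilon^2\bar y).
\end{equation}
Taking the scalar product with $y_+$ and using $K>0$, we find
$\bar y=O(\sqrt\varepsilon)$. Hence any sequence of such cycles with
$\varepsilon\to0$ has a subsequence along which $y_+/\sqrt\varepsilon$ converges
to a critical point $u$ of $V$.

If $u=u_\sigma$, the cycles eventually lie in the sets (\ref{Dpm}), and by
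uniqueness they are ice orbits. Otherwise $H(u)$ has a negative eigenvalue. Let
$J_\pm$ be the matrices (\ref{J}) at the two points. Eliminating the $E^\perp$
block gives
\begin{equation}
\varepsilon^{-\dim E}\det\big[J_-J_+-(1+\varepsilon s)I\big]\longrightarrow
\det\big[(A^2-I)|_{E^\perp}\big]\,\det\big[-2H(u)-sI\big],
\end{equation}
uniformly for bounded complex $s$. The first factor on the right is nonzero, and
the second has a positive root. By Hurwitz's theorem, the cycles eventually have
a multiplier of modulus greater than one. This proves the first part of (B).

For the second part, consider the flow $\dot u=-\nabla V(u)$. Its forward
trajectories are bounded because $K>0$. We use two standard facts. A bounded
trajectory of an analytic gradient flow converges to a critical point
\cite{Loj}. For a $C^1$ map with everywhere nonsingular Jacobian, the points
that converge to fixed points having a multiplier of modulus greater than one
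form a null set \cite{Lee}. Applying the second fact to the time-one map and
using (S), we see that for almost every $\zeta$ the trajectory starting at
$\Pi\zeta$ tends to some $u_\sigma$. Choose a time $\tau>0$ at which it is within
$\eta/2$ of $u_\sigma$.

The initial state $v=\sqrt\varepsilon\,\zeta$ has
$y_0=\sqrt\varepsilon\,\Pi\zeta+O(\varepsilon)$ and
$w_0=O(\sqrt\varepsilon)$. As long as $u_k=(-1)^ky_k/\sqrt\varepsilon$ remains
bounded, Eqs.~(\ref{ny})--(\ref{nw}) give
\begin{equation}
|w_k|\le C\big[\sqrt\varepsilon\,(1-\Delta/2)^k+\varepsilon^{3/2}\big],\qquad
u_{k+1}=u_k-\varepsilon\nabla V(u_k)+O(|w_k|+\varepsilon^{3/2}).
\end{equation}
The errors add up to $O(\sqrt\varepsilon)$ over $k\le\tau/\varepsilon$. By
Gronwall's inequality, $u_k$ follows the gradient flow to this accuracy. For
small $\varepsilon$, the state at $k=\lfloor\tau/\varepsilon\rfloor$ thus lies in
one of the sets (\ref{Dpm}) for $u_*=u_\sigma$, and it converges to the ice
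orbit. This completes the proof of (B).

As an illustration, take the example of Ref.~\cite{TC}, with $d=2$, $L=m=3$,
$\mu=-a_{36}\simeq2.99$ and $\gamma=-0.296$. Here $\beta\simeq0.115$. The next
larger eigenvalue of $-M$ is $5$, for which $b=-0.48$, so condition (\ref{H})
holds. Just above threshold, the three-dimensional eigenspace produces exactly
three stable period-four orbits, one for each way of dividing the four arms into
two pairs. The pairs perform the same oscillation, two time steps apart. At
$\gamma=-1/\mu$, the same gap produces at least $3^5=243$ stable orbits for
$L=4$ and at least $3^{25}$ for $L=5$, in one interval of $\lambda$ that serves
for all $L$.

\section{Conclusions}

Crossing a gap in the stability boundary of a fractal growth network selects an
eigenspace of the coupling matrix. We have shown how the nonlinearity acts
within a degenerate eigenspace. The eigenvectors are conserved currents on a
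tree of blocks, and the cubic terms favor currents of equal magnitude. The two
conditions together are the ice rule. Every ice configuration corresponds to an
exact and stable period-four orbit, so the number of coexisting patterns grows
exponentially with the number of cells, at a rate of at least
$(q+1)^{-m}\ln\binom{q-1}{q/2}$ per cell. In the plane, under the conditions of
(B), the count near threshold is exact. The parameters fix the size of the blocks
and the profile on their arms, and the initial state fixes the signs.

Some questions remain open. The constant $m_0$ comes from a compactness argument
and has not been computed. For $m<m_0$ and $L>m$, the ice patterns are stable and
are the only absolute minima of the potential, but other local minima have not
been excluded. The interval of $\varepsilon$ in (B), unlike that in (A), may
depend on $L$. We have not classified the additional stable patterns that occur
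for $d\ge3$, nor treated synchronized states of higher period.

The pasting of orbits in Eq.~(\ref{paste}) uses only the diffusive form of the
coupling and the division of the network into blocks. It therefore applies to
other local dynamics as well, for which the stability of the resulting patterns
would have to be examined.

\end{document}
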